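\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Freeness with Amalgamation and the Fluctuations of Arbitrary Independent Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that independent $N\times N$ random matrices of bounded norm, whether real, complex or quaternionic, are always asymptotically free with amalgamation over one fixed algebra. It is generated by the random matrices which can be described with $O(N)$ bits. Nothing else is assumed about the distributions, and $O(N)$ cannot be replaced by $o(N)$.

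The main step concerns fluctuations. If the traces of independent matrices against deterministic matrices concentrate at zero with an exponential speed much larger than $N$, then the same is true of their alternating products, with a comparable speed.
\end{abstract}

\section{Introduction}

Voiculescu \cite{V91} discovered that independent unitarily invariant random matrices become free as their dimension grows. The fluctuations around this limit are described by second-order freeness \cite{MS,MSS}, which takes one form for unitarily invariant matrices, a second for orthogonally invariant matrices \cite{R14}, and a third, found by Redelmeier \cite{R15}, for symplectically invariant matrices. So the second-order rule depends on the symmetry group, while the first-order rule does not. One may ask whether the first-order rule needs a symmetry at all.

Many other ensembles are known to obey it, including Wigner matrices \cite{D}, uniform permutation matrices \cite{Ni}, and conjugates by certain structured unitaries \cite{AF}. Others obey it with amalgamation. Gaussian band matrices \cite{Sh} and permutation invariant matrices \cite{ACDGM} are free over the diagonal. Gaussian matrices whose covariance has small norm \cite{BBvH}, and sums of small independent matrices with such a covariance \cite{BvH}, are close to semicircular elements over the deterministic matrices. These are the closest earlier results known to us. Each starts from a symmetry group or from independent building blocks. Independence alone does not give scalar freeness, since independent diagonal matrices commute.

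We show that the only obstruction is the part of a matrix which, like a diagonal matrix, carries $O(N)$ bits of information. Let $\cP$ be the algebra generated in the large $N$ limit by the random matrices taking at most $e^{O(N)}$ values (Definition~\ref{def:P}), and let $E_{\cP}$ be the conditional expectation onto it. Let $X_1,X_2,\ldots$ be \emph{any} independent families of random matrices of bounded norm. If $a_j$ is a polynomial in $X_{i_j}$ with coefficients in $\cP$, and $i_1\neq i_2\neq\cdots\neq i_n$, then
\begin{equation}\label{eq:intro}
E_{\cP}\Big[\big(a_1-E_{\cP}(a_1)\big)\cdots\big(a_n-E_{\cP}(a_n)\big)\Big]=0
\end{equation}
(Theorem~\ref{thm:main}). There is also a version in finite dimensions (Theorem~\ref{thm:finite}): after conditioning on $O(N)$ bits, the classical independence of the families may be replaced by free independence, with only a small change in a given moment. Both statements are false with $o(N)$ in place of $O(N)$.

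Two facts lie behind (\ref{eq:intro}). Call a random matrix $a$ \emph{dispersed} if, for each deterministic $b$, the normalized trace $\tr(ab)$ is small except with probability $e^{-t}$, where $t\gg N$. First, an alternating product of independent dispersed matrices is dispersed (Theorem~\ref{thm:product}). This has the form of the definition of freeness, with ``dispersed'' in place of ``centred''. Secondly, every bounded random matrix is the sum of a dispersed matrix and one taking $e^{O(N)}$ values (Proposition~\ref{prop:decomposition}).

Dispersion concerns only linear functions of a matrix, so it applies to discrete distributions with no symmetry. For example, in any set of $e^{CN}$ nearly orthogonal self-adjoint unitaries, with $C$ large, almost every pair is nearly free (Corollary~\ref{cor:packing}). Our results concern normalized traces and their large deviations. They do not control operator norms, as \cite{BBvH,BvH} do, and they give no formula for covariances, which already differ among the three invariant cases.

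The proof applies the factors of a product to a random vector one at a time, and conditions on the results. For Gaussian matrices this is the method of Bolthausen \cite{Bo}, where the conditional laws are explicit. Here they are unknown. We round each vector to a net, as in the classical simulation of quantum communication (see \cite{Raz}), and use Sudakov's inequality to show that the next vector remains unpredictable. The algebra $\cP$ is an analogue at scale $N$ of the Pinsker algebras of \cite{H,HJNS,JKE}, which are defined at scale $N^2$. The decomposition is in the spirit of the decompositions of measures in \cite{Au,El}. Section~\ref{sec:prelim} contains the definitions, Section~\ref{sec:dispersed} proves the two facts above, and Section~\ref{sec:free} proves freeness. Section~\ref{sec:models} gives applications and shows that the scale $N$ is optimal.

\section{Preliminaries}\label{sec:prelim}

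\subsection{Matrices}

On $M_N(\C)$ we write $\tr=\frac1N\mathrm{Tr}$, $\|a\|$ for the operator norm, and $\|a\|_2=\tr(a^*a)^{1/2}$. A \emph{contraction} is a matrix with $\|a\|\le1$. Real matrices are regarded as complex matrices. Quaternionic matrices are regarded as complex matrices of twice the size, in which case $\tr$ is the real part of the normalized quaternionic trace. It is therefore enough to work over $\C$.

Throughout, $\cF_1,\cF_2,\ldots$ are independent $\sigma$-algebras in a probability space $(\Omega,\cF,\PP)$. We write $\PP_A$ and $\E_A$ for probability and expectation conditioned on an event $A$. Null cells of partitions are ignored.

\begin{definition}
A \emph{word} of length $n$ is a formal product $a_1\cdots a_n$ of bounded random matrices, where $a_j$ is $\cF_{i_j}$-measurable. We call $i_j$ the \emph{colour} of $a_j$. The word is \emph{alternating} if $i_j\ne i_{j+1}$ for all $j<n$. A word of length $0$ is a deterministic matrix.

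A \emph{rectangle} is a finite intersection $R=\bigcap_iR_i$ with $R_i\in\cF_i$ and $\PP(R)>0$.
\end{definition}

If $R$ is a rectangle, the $\cF_i$ are still independent under $\PP_R$.

\subsection{Dispersion}

\begin{definition}
A random matrix $a$ is \emph{$(\delta,t)$-dispersed} if, for every deterministic contraction $b$,
\[\PP\big(|\tr(ab)|>\delta\big)\le e^{-t}.\]
\end{definition}

If $a$ is $(\delta,t)$-dispersed then so is $a^*$. If also $\PP(A)\ge e^{-s}$, then $a$ is $(\delta,t-s)$-dispersed under $\PP_A$. To pass between real parts and absolute values, we use that for each $z\in\C$ there is a fourth root of unity $\zeta$ with $\re(\zeta z)\ge|z|/\sqrt2$.

\begin{lemma}\label{lem:overlap}
Let $a$ be a random contraction and $a'$ an independent copy. If $a$ is $(\delta,t)$-dispersed, then $\PP(|\tr(a^*a')|>\delta)\le e^{-t}$. Conversely, for any $\delta>0$ and any deterministic contraction $b$,
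\[\PP\big(|\tr(ab)|>2\delta\big)\le\frac4\delta\,\PP\big(|\tr(a^*a')|>\delta^2\big)^{1/2}.\]
\end{lemma}
\begin{proof}
For the first part, condition on $a$. For the second, suppose that $A=\{\re(\zeta\tr(ab))>\sqrt2\delta\}$ has positive probability. Then
\[2\delta^2\le\|\E_Aa\|_2^2\le\delta^2+\PP(A)^{-2}\,\PP\big(|\tr(a^*a')|>\delta^2\big).\]
This bounds $\PP(A)$, and we sum over the four values of $\zeta$.
\end{proof}

\subsection{Random vectors}\label{sec:vectors}

For an integer $K\ge1$, let $H=M_{N\times K}(\C)$, with inner product $\langle u,v\rangle=\mathrm{Tr}(u^*v)$ and norm $|v|$. Its complex dimension is $d=NK$. Matrices in $M_N(\C)$ act on the left, and $|av|\le\|a\||v|$. Let $g$ be uniform on the unit sphere of $H$, so that $\E\langle g,bg\rangle=\tr(b)$ for deterministic $b$.

We use three standard facts (see \cite{Ve}, Theorem~5.1.4 and Corollaries~7.4.3 and~4.2.13). Here $\kappa\in(0,1)$ is an absolute constant and $0<r<1$.
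\begin{enumerate}
\item (L\'evy.) If $f$ is a complex $2$-Lipschitz function on the sphere, then $\PP(|f(g)-\E f(g)|>r)\le4e^{-\kappa r^2d}$. In particular, for a contraction $b$,
\begin{equation}\label{eq:levy}
\PP\big(|\langle g,bg\rangle-\tr(b)|>r\big)\le4e^{-\kappa r^2d}.
\end{equation}
\item (Sudakov.) If $U\subseteq H$ is bounded and $\E\sup_{u\in U}\re\langle u,g\rangle\le\gamma$, then $U$ contains an $r$-net with at most $\exp(\gamma^2d/(\kappa r^2))$ elements.
\item The unit ball of $H$ contains an $r$-net with at most $(3/r)^{2d}$ elements.
\end{enumerate}

\begin{definition}
For a bounded random vector $v\in H$ and $s\ge0$, let
\[\beta_s(v):=\sup\big\{|\E(\rho v)|:0\le\rho\le e^s,\ \E\rho=1\big\},\]
where $\rho$ ranges over random variables.
\end{definition}

Thus $\beta_s(v)$ measures how well $v$ can be predicted from about $s$ bits. We may take $\rho$ to be a function of $v$, so $\beta_s(v)$ depends only on the law of $v$. It is a seminorm, bounded by the essential supremum of $|v|$. For deterministic $u$ with $|u|\le1$,
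\begin{equation}\label{eq:tail}
\PP\big(\re\langle u,v\rangle>\beta_s(v)\big)\le e^{-s},
\end{equation}
since otherwise the normalized indicator of this event would be an admissible $\rho$ exceeding the supremum.

\subsection{Freeness}

\begin{definition}
Let $(\cM,\tau)$ be a tracial von Neumann algebra, and let $E_{\mathcal B}$ be the trace-preserving conditional expectation onto a von Neumann subalgebra $\mathcal B$. Subalgebras $\mathcal A_i\supseteq\mathcal B$ are \emph{free with amalgamation over $\mathcal B$} if $E_{\mathcal B}(a_1\cdots a_n)=0$ whenever $a_j\in\mathcal A_{i_j}$, $E_{\mathcal B}(a_j)=0$ and $i_1\ne i_2\ne\cdots\ne i_n$.
\end{definition}

In that case, such products with different sequences $(i_1,\ldots,i_n)$ are orthogonal to each other and to $\mathcal B$ (see \cite{VDN}).

We do not assume that our matrices have limit distributions, so we take limits along an ultrafilter. Fix dimensions $N=N_k$ for $k\in\mathbb N$, a probability space $\Omega=\Omega_k$ with independent $\sigma$-algebras $\cF_i$ for each $k$, and any nonprincipal ultrafilter $\omega$ on $\mathbb N$. The index $k$ is usually suppressed.

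\begin{definition}\label{def:P}
Let $\cM$ be the tracial ultraproduct of the algebras $L^\infty(\Omega;M_N(\C))$. Its elements are uniformly bounded sequences of random matrices, its trace is $\tau=\lim_\omega\E\circ\tr$, and sequences with $\|x\|_\tau:=\tau(x^*x)^{1/2}=0$ are identified with $0$. Let $\cM_i$ be the subalgebra of $\cF_i$-measurable sequences.

Let $\cP_0\subseteq\cM$ consist of the sequences whose terms take at most $e^{CN}$ values, for some $C$ not depending on $k$. This is a unital $*$-algebra. We let $\cP$ be its weak closure.
\end{definition}

The algebra $\cP$ contains the bounded deterministic matrices, and (by rounding the entries) all bounded random diagonal matrices. Its elements may depend on all of the colours.

\begin{definition}
For a rectangle $R$, let $\mathcal A_R$ be the tracial free product of the algebras $(L^\infty(\cF_i,\PP_R),\E_R)$. A matrix of colour $i$ is an element of $M_N(\C)\otimes L^\infty(\cF_i,\PP_R)$, so a word $w$ may be evaluated in $M_N(\C)\otimes\mathcal A_R$. We write $\phi_R(w)$ for its normalized trace there.
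\end{definition}

In this model the colours have the same individual laws as under $\PP_R$, and they are free with amalgamation over $M_N(\C)$. Let $y_1\cdots y_n$ be an alternating word with $\|y_j\|\le2$, whose letters are $(\delta,t)$-dispersed under $\PP_R$. Testing against $b=\frac12\E_Ry_j^*$ gives $\|\E_Ry_j\|_2^2\le2\delta+4e^{-t}$. Since $\phi_R$ vanishes on the product of the $y_j-\E_Ry_j$,
\begin{equation}\label{eq:freemodel}
|\phi_R(y_1\cdots y_n)|\le n4^n\big(2\delta+4e^{-t}\big)^{1/2}.
\end{equation}

\section{Dispersed Matrices}\label{sec:dispersed}

In this section we show that dispersion passes to alternating products, and that it can always be achieved by subtracting a matrix with few values.

A dispersed matrix may act predictably on some vectors. For instance, a uniform permutation matrix sends a basis vector to one of only $N$ places. The following lemma says that an unpredictable vector is unlikely to be one of these.

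\begin{lemma}\label{lem:step}
For $r,\eta\in(0,1)$ there are $\eta'\in(0,\eta)$, $\delta>0$ and $d_0$ with the following property. Let $d=NK\ge d_0$, let $a$ be a $(\delta,d)$-dispersed contraction, and for deterministic $x\in H$ let
\[\nu(x):=\beta_{\eta'd}(ax).\]
Then every random vector $v$ in the unit ball of $H$ satisfies
\[\PP\big(\nu(v)>\beta_{\eta d}(v)+r\big)\le e^{-\eta d/2}.\]
\end{lemma}
\begin{proof}
Let $\gamma^2=\kappa r^2\eta/2$, $\delta=\gamma^2/4$ and $\eta'=\kappa\delta^2/4$. Let $|x|\le1$, let $\rho$ be admissible for $\beta_{\eta'd}$, and let $(a',\rho')$ be an independent copy of $(a,\rho)$. Then
\[|\E(\rho ax)|^2=\E\big(\rho\rho'\langle x,a^*a'x\rangle\big)\le2\delta+e^{2\eta'd}\,\PP\big(|\langle x,a^*a'x\rangle|>2\delta\big).\]
The right side does not depend on $\rho$, so it bounds $\nu(x)^2$. We put $x=g$ and average. By Lemma~\ref{lem:overlap} and (\ref{eq:levy}),
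\[\E\,\nu(g)^2\le2\delta+e^{2\eta'd}\big(e^{-d}+4e^{-\kappa\delta^2d}\big)\le\gamma^2\]
if $d_0$ is large enough.

Now $\nu(x)=\sup_{u\in U}\re\langle u,x\rangle$, where
\[U=\big\{\E(\rho a)^*y:\rho\text{ admissible},\ |y|\le1\big\}\]
lies in the unit ball. By Sudakov's inequality, $U$ contains an $r$-net $U_0$ with at most $e^{\eta d/2}$ elements. We have $\nu(v)\le r+\max_{u\in U_0}\re\langle u,v\rangle$. The result follows from (\ref{eq:tail}) and a union bound.
\end{proof}

\begin{theorem}\label{thm:product}
For $n\ge1$ and $\eps\in(0,1)$ there is $c=c(n,\eps)\in(0,\eps)$ with the following property. For any $N$ and any $t\ge N/c$, an alternating product of $n$ contractions, each of which is $(c,t)$-dispersed, is $(\eps,ct)$-dispersed.
\end{theorem}
\begin{proof}
Write the product as $w=a_n\cdots a_1$.

\emph{Parameters.} Let $r=\eps/(5n+7)$ and $\eta_0=\kappa r^2/8$. For $0\le j<n$, let $\eta_{j+1}$ be the number $\eta'$ which Lemma~\ref{lem:step} assigns to $(r,\eta_j)$. Let $\delta$ be the least of the corresponding values of $\delta$. Let
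\[\Lambda=2(n+1)\log(3/r),\qquad K=\Big\lfloor\frac{t}{(\Lambda+2)N}\Big\rfloor,\qquad d=NK.\]
By taking $c$ small we ensure that $c\le\delta$, and that $K$, and hence $d$, exceeds any given function of $n$ and $\eps$. In particular
\begin{equation}\label{eq:td}
(\Lambda+2)d\le t\le2(\Lambda+2)d.
\end{equation}
Take $g$ as in Section~\ref{sec:vectors}, independent of the $\cF_i$, and regard it as having a new colour. By L\'evy's inequality,
\[\beta_{\eta_0d}(g)\le\frac r2+e^{\eta_0d}\sup_{|u|\le1}\PP\Big(\re\langle u,g\rangle>\frac r2\Big)\le\frac r2+4e^{-\kappa r^2d/8}\le r.\]

\emph{Histories.} Fix an $r$-net in the unit ball of $H$ with at most $(3/r)^{2d}$ elements. Let $Q$ be a Borel map from the ball to the net with $|Q(x)-x|\le r$. Define
\[v_0=Q(g),\qquad v_j=Q(a_jv_{j-1}),\qquad h_j=(v_0,\ldots,v_j),\]
and let $h_{-1}$ be empty. Then $|v_n-wg|\le(n+1)r$, and each $h_j$ takes at most $e^{\Lambda d}$ values. For a value $z=(z_0,\ldots,z_j)$ of positive probability, the event
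\[\{h_j=z\}=\{Q(g)=z_0\}\cap\bigcap_{l=1}^j\{Q(a_lz_{l-1})=z_l\}\]
is a rectangle. So the colours are independent under the corresponding conditional probability $\PP_z$.

Call a value $z$ of $h_j$ \emph{heavy} if $\PP(h_j=z)\ge e^{-(\Lambda+1)d}$. The probability that $h_j$ is not heavy is at most $e^{-d}$. If $z$ is heavy, then by (\ref{eq:td}) each $a_l$ is $(\delta,d)$-dispersed under $\PP_z$.

For $0\le j\le n$, call a value $z$ of $h_{j-1}$ \emph{good} if
\[\beta_{\eta_jd}(v_j)\le(2j+2)r\quad\text{under }\PP_z.\]
The empty history is good and heavy.

\emph{Induction.} Let $0\le j<n$, and let $z$ be a good and heavy value of $h_{j-1}$. Under $\PP_z$, the vector $v_j$ is a function of $a_j$ (or of $g$, if $j=0$). Since the word is alternating, $v_j$ is independent of $a_{j+1}$ under $\PP_z$. Therefore $a_{j+1}$ has the same law under $\PP_{(z,x)}$ as under $\PP_z$, for every value $x$ of $v_j$. Let $\nu(x)=\beta_{\eta_{j+1}d}(a_{j+1}x)$, computed with this law. Since $v_{j+1}=Q(a_{j+1}x)$ on $\{h_j=(z,x)\}$,
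\[\beta_{\eta_{j+1}d}(v_{j+1})\le\nu(x)+r\quad\text{under }\PP_{(z,x)}.\]
By Lemma~\ref{lem:step}, applied under $\PP_z$, we have $\nu(v_j)\le(2j+3)r$ except with probability $e^{-\eta_jd/2}$. When this inequality holds, $h_j$ is good. Summing over $j$,
\[\PP(h_{n-1}\text{ is not good})\le2ne^{-\eta_nd/2}.\]

\emph{Conclusion.} Let $b$ be a deterministic contraction. Given a good value of $h_{n-1}$, the vector $b^*v_0$ is constant. So by (\ref{eq:tail}), $|\langle b^*v_0,v_n\rangle|\le(4n+4)r$ except with conditional probability $4e^{-\eta_nd}$. We always have
\[|\langle g,bwg\rangle-\langle b^*v_0,v_n\rangle|\le(n+2)r.\]
Finally, $g$ is independent of $w$, so (\ref{eq:levy}) gives $|\tr(bw)-\langle g,bwg\rangle|\le r$ except with probability $4e^{-\kappa r^2d}$. Altogether,
\[\PP\big(|\tr(bw)|>(5n+7)r\big)\le(2n+8)e^{-\eta_nd/2}\le e^{-\eta_nd/4}.\]
By (\ref{eq:td}) this is at most $e^{-ct}$ if $c\le\eta_n/(8(\Lambda+2))$.
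\end{proof}

\begin{proposition}\label{prop:decomposition}
For $n\ge1$ and $\delta>0$ there is $C$ with the following property. Let $T\ge1$, and let $a_1,\ldots,a_n$ be random contractions. There is a partition of $\Omega$ into at most $e^{CT}$ events $A_0,A_1,\ldots$ determined by $(a_1,\ldots,a_n)$, and there are random contractions $m_1,\ldots,m_n$ which are constant on each $A_l$, such that:
\begin{enumerate}
\item $\PP(A_0)\le e^{-T}$;
\item for $l\ge1$, each $a_j-m_j$ is $(\delta,T)$-dispersed under $\PP_{A_l}$.
\end{enumerate}
If the $a_j$ are self-adjoint, the $m_j$ may be taken to be self-adjoint.
\end{proposition}
\begin{proof}
Give $M_N(\C)^n$ the Hilbert norm $|x|^2=\sum_j\|x_j\|_2^2$. Let $\mathcal K$ be the compact convex set of tuples of contractions (or of self-adjoint contractions), and let $a=(a_1,\ldots,a_n)$. Put $\theta=\delta/\sqrt2$ and $\lambda=\theta^2/(T+2)$.

We choose the cells one at a time. Let $B$ be the event not yet covered. If $\PP(B)\le e^{-T}$ we stop, with $A_0=B$ and $m_j=0$ on $A_0$. Otherwise, let $(m,r)$ minimize the lower semicontinuous function
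\[F(m,r)=r^2-\lambda\log\PP\big(B\cap\{|a-m|\le r\}\big)\]
on $\mathcal K\times[0,\sqrt n]$. The next cell is $A=B\cap\{|a-m|\le r\}$, and $m$ is the value of $(m_1,\ldots,m_n)$ on it. Comparison with $F(0,\sqrt n)$ gives $\PP(A)\ge e^{-n/\lambda}\PP(B)$. So we stop after at most $\lceil Te^{n/\lambda}\rceil$ steps, which gives the bound on the number of cells.

Let $|u|\le1$, and suppose that $A'=A\cap\{\re\langle u,a-m\rangle>\theta\}$ has positive probability. Let $m'$ be the point of $\mathcal K$ nearest to $m+\theta u$. On $A'$,
\[|a-m'|^2\le|a-m-\theta u|^2\le r^2-\theta^2.\]
By minimality, $r^2-\lambda\log\PP(A)\le r^2-\theta^2-\lambda\log\PP(A')$, that is, $\PP_A(A')\le e^{-T-2}$. For a contraction $b$, apply this to the four tuples $u$ with $j$th entry $\zeta b^*$, where $\zeta^4=1$, and with all other entries zero. Since $4e^{-2}<1$, this gives the second property.
\end{proof}

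In the notation of the proposition, averaging over the cells gives
\begin{equation}\label{eq:residual}
\PP\big(|\tr((a_j-m_j)b)|>\delta\big)\le2e^{-T}
\end{equation}
for every deterministic contraction $b$, and also for $b=m_j^*$.

\section{Freeness with Amalgamation}\label{sec:free}

We begin in finite dimensions. For a word $w$ and a rectangle $R$, let
\[\Delta_R(w):=\E_R\big|\tr(w)-\phi_R(w)\big|.\]

\begin{theorem}\label{thm:finite}
For $n,L\ge1$ and $\eps\in(0,1)$ there is $C$ with the following property. For any $N$ and any $L$ words of length at most $n$ in $N\times N$ contractions, there is a partition of $\Omega$ into at most $e^{CN}$ rectangles such that each of the words satisfies
\[\sum_R\PP(R)\Delta_R(w)\le\eps.\]
\end{theorem}
\begin{proof}
Call a rectangle $R$ \emph{$(\eps,T)$-regular} for $w$ if $\Delta_{R'}(w)\le\eps$ for all rectangles $R'\subseteq R$ with $\PP_R(R')\ge e^{-T}$. We prove the following by induction on $n$.
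\begin{quote}
For all $L$ and $\eps$ there is $C$ such that, for all $T\ge N$ and any $L$ words as above, there is a partition into at most $e^{CT}$ rectangles which, outside total probability $\eps$, are $(\eps,T)$-regular for all the words.
\end{quote}
Since $\Delta_R(w)\le2$, the case $T=N$ gives the theorem with $3\eps$ in place of $\eps$. The case $n=0$ is trivial.

Suppose a rectangle $R$ is divided into at most $e^s$ pieces, and $\eps'>0$. Call a piece \emph{small} if its $\PP_R$-probability is less than $\eps'e^{-s}$. The small pieces have total $\PP_R$-probability at most $\eps'$. A rectangle of relative probability at least $e^{-T}$ in any other piece has $\PP_R$-probability at least $\eps'e^{-s-T}$.

This reduces the statement for given $n$ to the case $L=1$. Indeed, let $C'$ be the constant for $L-1$ words and $\eps'=\eps/3$. Partition for the first word with parameters $\eps'$ and $(C'+1)T+\log(1/\eps')$. Then partition each rectangle $R$, under $\PP_R$, for the other words with parameters $\eps'$ and $T$. The pieces which are not small inherit regularity for the first word.

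Now consider one word $w=a_1\cdots a_n$. We may assume it is alternating, since adjacent letters of the same colour can be merged. Let $\eps'=2^{-n-3}\eps$, and let $C'$ be the constant for $2^n-1$ words of length at most $n-1$ and accuracy $\eps'$. Let $T'=C''T$. We will take $\delta$ small and $C''$ large, depending only on $n$ and $\eps$.

Apply Proposition~\ref{prop:decomposition}, with parameters $\delta$ and $T'$, to the letters of each colour, and intersect the partitions. This gives $e^{O(T)}$ rectangles $R$, on each of which the $m_j$ are constant. Outside total probability $ne^{-T'}$, every $y_j=a_j-m_j$ is $(\delta,T')$-dispersed under $\PP_R$. On such a rectangle,
\[w=y_1\cdots y_n-\sum_{\emptyset\ne S\subseteq\{1,\ldots,n\}}(-1)^{|S|}w_S,\]
where $w_S$ is $w$ with $a_j$ replaced by $m_j$ for $j\in S$. This identity also holds in the free model. After absorbing the constants $m_j$ into neighbouring letters, each $w_S$ is a word in contractions of length less than $n$.

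Divide $R$ into at most $e^{C'T}$ pieces using the induction hypothesis for the $w_S$. The irregular and small pieces have total $\PP_R$-probability at most $2\eps'$. Let $R'$ be a rectangle of relative probability at least $e^{-T}$ in one of the remaining pieces. Then $\Delta_{R'}(w_S)\le\eps'$ for all $S$. Also $\PP_R(R')\ge e^{-T'/2}$ if $C''$ is large, so the $y_j$ are $(\delta,T'/2)$-dispersed under $\PP_{R'}$. Theorem~\ref{thm:product} for the $y_j/2$, with $c=c(n,\eps')$, and (\ref{eq:freemodel}) give
\[\Delta_{R'}(y_1\cdots y_n)\le2^n\big(\eps'+e^{-cT'/2}\big)+n4^n\big(2\delta+4e^{-T'/2}\big)^{1/2}\le2^{n+2}\eps'\]
for small $\delta$ and large $C''$. Thus $\Delta_{R'}(w)\le\eps$, and the remaining pieces are regular for $w$. The others have total probability at most $ne^{-T'}+2\eps'\le\eps$.
\end{proof}

We now pass to the limit. First we identify the conditional expectation onto $\cP$.

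\begin{lemma}\label{lem:expectation}
Let $x\in\cM$ be represented by contractions. Let $m^{(l)}\in\cP_0$ be obtained by applying Proposition~\ref{prop:decomposition} to each term, with $n=1$, $\delta=1/l$ and $T=lN$. Then $\|m^{(l)}-E_{\cP}(x)\|_\tau\to0$ as $l\to\infty$.
\end{lemma}
\begin{proof}
Let $b$ be a sequence of contractions taking at most $e^{CN}$ values. By (\ref{eq:residual}) and a union bound, $|\tau((x-m^{(l)})b)|\le1/l+4e^{C-l}$ for $l\ge C$. So $m^{(l)}\to E_{\cP}(x)$ weakly in $L^2(\cP)$. Again by (\ref{eq:residual}), $\tau((x-m^{(l)})m^{(l)*})\to0$. Hence
\[\|m^{(l)}\|_\tau^2=\tau\big(E_{\cP}(x)m^{(l)*}\big)+o(1)\to\|E_{\cP}(x)\|_\tau^2,\]
and the convergence is in norm.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The von Neumann algebras $W^*(\cM_i,\cP)$, $i=1,2,\ldots$, are free with amalgamation over $\cP$.
\end{theorem}
\begin{proof}
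Let $a_j\in W^*(\cM_{i_j},\cP)$ be contractions with $E_{\cP}(a_j)=0$ and $i_1\ne\cdots\ne i_n$. It is enough to show that $\tau(a_1\cdots a_n)=0$, since $a_n$ may be replaced by $a_nb$ for any contraction $b\in\cP$.

Fix $\eps\in(0,1)$. By Kaplansky's density theorem there are contractions $x_j$ in the $*$-algebra generated by $\cM_{i_j}$ and $\cP_0$ with $\|a_j-x_j\|_\tau\le\eps$. Let the random variable $\xi$ record the values of the finitely many elements of $\cP_0$ which appear in them. It takes at most $e^{CN}$ values for some $C$. Then $x_j$ is represented by $x_{j,\xi}$, where $x_{j,z}$ is $\cF_{i_j}$-measurable for each fixed $z$. After truncating singular values at $1$, which does not change $x_j$ in $\cM$, every $x_{j,z}$ is a contraction.

Let $c=c(n,\eps)$ be as in Theorem~\ref{thm:product}. Let $T=C_1N$, with $C_1$ so large that, for all $N\ge1$,
\[T-1\ge N/c,\qquad4e^{CN-c(T-1)}\le\eps.\]
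Apply Proposition~\ref{prop:decomposition} to each $x_{j,z}$ separately, with parameters $c$ and $T$. This gives $x_{j,z}=m_{j,z}+y_{j,z}$, where both terms are $\cF_{i_j}$-measurable. Let $m_j,y_j\in\cM$ be represented by $m_{j,\xi}$ and $y_{j,\xi}$. Since $\xi$ and each $m_{j,z}$ take $e^{O(N)}$ values, $m_j\in\cP_0$.

By (\ref{eq:residual}) with $b=m_{j,z}^*$, and a union bound over $z$,
\[|\tau(y_jm_j^*)|\le c+4e^{CN-T}\le2\eps.\]
Since $a_j$ is orthogonal to $\cP$, we have $|\tau(x_jm_j^*)|\le\eps$. Therefore $\|m_j\|_\tau^2\le3\eps$, and
\begin{equation}\label{eq:close}
\|a_j-y_j\|_\tau\le\eps+\sqrt{3\eps}.
\end{equation}

For fixed $z$, the $y_{j,z}/2$ form an alternating word of contractions. By (\ref{eq:residual}) they are $(c,T-1)$-dispersed. Theorem~\ref{thm:product} gives
\[\PP\big(|\tr(y_{1,z}\cdots y_{n,z})|>2^n\eps\big)\le e^{-c(T-1)}.\]
A union bound over $z$ gives $|\tau(y_1\cdots y_n)|\le2^{n+1}\eps$. With (\ref{eq:close}),
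\[|\tau(a_1\cdots a_n)|\le2^{n+1}\eps+n2^n\big(\eps+\sqrt{3\eps}\big).\]
Since $\eps$ was arbitrary, the trace vanishes.
\end{proof}

\begin{remark}
In particular, the joint distribution of any independent bounded families is determined by their separate $\cP$-valued distributions. The theorem also covers the quaternion-valued trace used in \cite{R15}. A bounded random quaternion times the identity lies in $\cP$. So if $w$ is quaternionic and $E_{\cP}(w)=0$, then the whole normalized quaternionic trace of $w$ tends to zero in $L^2$ along $\omega$.
\end{remark}

\section{Specific matrix models}\label{sec:models}

\subsection{Diagonal matrices}

\begin{proposition}
The scale $N$ in Theorems~\ref{thm:product}, \ref{thm:finite} and~\ref{thm:main} cannot be replaced by any scale $s=o(N)$.
\end{proposition}
\begin{proof}
Let $a$ and $a'$ be independent diagonal matrices of independent uniform signs, and let $N\to\infty$. Then $aa'aa'=1$. By Hoeffding's inequality,
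\[\PP\big(|\tr(ab)|>\delta\big)\le4e^{-\delta^2N/4}\]
for every contraction $b$. So for each $\delta>0$ and $t=o(N)$, both matrices are eventually $(\delta,t)$-dispersed, although their alternating product has trace $1$.

The same bound and (\ref{eq:freemodel}) show that $\phi_R(aa'aa')\to0$ on rectangles of probability $e^{-o(N)}$. Such rectangles carry almost all the mass of any partition with $e^{o(N)}$ cells. Finally, a union bound shows that $a$ and $a'$ are orthogonal in $\cM$ to every bounded sequence taking $e^{o(N)}$ values, so they are not free over the algebra which these sequences generate.
\end{proof}

\subsection{Invariant matrices}

Let $a$ be an $n\times n$ contraction whose law is invariant under conjugation by the special orthogonal, special unitary or compact symplectic group acting on $\C^n$. For $n\ge3$ this action is irreducible, so the average of $UaU^*$ over the group is $\tr(a)1$. By concentration of measure on the group (\cite{Me}, Theorem~5.17), $a-\tr(a)1$ is $(\delta,\kappa'\delta^2n^2)$-dispersed for large $n$, where $\kappa'$ is an absolute constant. Applying Theorem~\ref{thm:product} to polynomials in bounded independent invariant families with limit distributions, we recover their asymptotic freeness in all three cases (see \cite{V91} and \cite{R15}, Proposition~4.2).

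Dispersion is preserved by any unital embedding $M_n(\C)\to M_N(\C)$, since the conditional expectation onto the image is contractive. So if $n^2/N\to\infty$, the families remain asymptotically free when each is embedded in $M_N(\C)$ in an arbitrary position. If $n^2=N$ they may be placed in the two factors of $M_n(\C)\otimes M_n(\C)$, where they commute.

\subsection{Matrices with small overlaps}

For scalar freeness, invariance may be replaced by a condition on two copies of a single family.

\begin{corollary}\label{cor:overlap}
For each $N$, let $X_1,X_2,\ldots$ be independent families of $N\times N$ random matrices, with norms bounded uniformly in $N$. Suppose that for every $i$, every $*$-polynomial $p$ and every $\delta>0$, the matrix $a=p(X_i)-\E\tr(p(X_i))1$ and an independent copy $a'$ satisfy
\[\frac1N\log\PP\big(|\tr(a^*a')|>\delta\big)\to-\infty.\]
Then the families are asymptotically free. More precisely, every alternating product $w$ of such matrices $a$ satisfies $\frac1N\log\PP(|\tr(w)|>\eps)\to-\infty$ for all $\eps>0$.
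\end{corollary}
\begin{proof}
Rescale the letters to be contractions. By Lemma~\ref{lem:overlap}, for any fixed $c$ and $C$ they are eventually $(c,CN)$-dispersed. Now apply Theorem~\ref{thm:product}.
\end{proof}

\begin{example}
Let $p_1$ and $p_2$ be the projections onto independent random subspaces of deterministic dimensions, with $\tr(p_i)\to\alpha_i$. The hypothesis says that, for an independent copy $p_i'$, the overlap $\tr(p_ip_i')$ concentrates at $\alpha_i^2$ faster than exponentially in $N$. This alone forces the spectral measure of $p_1p_2p_1$, and hence the distribution of the angles between the subspaces, to converge to that for free projections.
\end{example}

\subsection{Packings}

\begin{corollary}\label{cor:packing}
For $n\ge1$ and $\eps\in(0,1)$ there are $\delta,c,C>0$ with the following property. Let $S\subseteq M_N(\C)$ be a finite set of at least $e^{CN}$ contractions, with $|\tr(u^*v)|\le\delta$ for all distinct $u,v\in S$. Let $u_1,u_2,\ldots$ be independent and uniform on $S$. Then for $i_1\ne i_2\ne\cdots\ne i_n$,
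\[\PP\big(|\tr(u_{i_1}\cdots u_{i_n})|>\eps\big)\le|S|^{-c/2}.\]
\end{corollary}
\begin{proof}
Let $c=c(n,\eps)$ and $\delta=c^2/4$. Suppose that $k\ge1$ elements of $S$ satisfy $\re\tr(ub)>\sqrt{2\delta}$ for a contraction $b$. Their average $m$ has $2\delta<\|m\|_2^2\le1/k+\delta$, so $k<1/\delta$. Hence $\PP(|\tr(u_1b)|>c)\le4/(\delta|S|)$. If $C$ is large, $u_1$ is therefore $(c,t)$-dispersed with $t=\frac12\log|S|\ge N/c$, and Theorem~\ref{thm:product} applies.
\end{proof}

If $S$ consists of self-adjoint unitaries, every nontrivial word reduces to one of this form. So almost every tuple from $S$ is nearly free, however $S$ was constructed.

\subsection{Matrices satisfying an approximate identity}

A $*$-subalgebra of $M_N(\C)$ which satisfies a fixed polynomial identity has blocks of bounded size, and so has dimension $O(N)$. Theorem~\ref{thm:main} gives a version of this for arbitrary sets and approximate identities. The case $f=x_1x_2-x_2x_1$ concerns almost commuting families of any size.

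\begin{corollary}
Let $f$ be a nonzero multilinear polynomial in $n$ noncommuting variables, and let $\eps>0$. There are $\delta,C>0$, independent of $N$, with the following property. If $S\subseteq M_N(\C)$ is a set of self-adjoint contractions with $\|f(s_1,\ldots,s_n)\|_2\le\delta$ for all $s_1,\ldots,s_n\in S$, then $S$ is covered by at most $e^{CN}$ balls of radius $\eps$ in the norm $\|\cdot\|_2$.
\end{corollary}
\begin{proof}
Multiplying by a new variable if necessary, we may assume that $n$ is even. After relabelling and scaling, the coefficient of $x_1\cdots x_n$ is $1$.

If the statement is false, then for each $k$ there is a set $S_k\subseteq M_{N_k}(\C)$ which satisfies the hypothesis with $\delta=1/k$, is $\eps$-separated, and has more than $e^{kN_k}$ elements. Let $x_1,\ldots,x_n\in\cM$ be given by independent uniform elements of $S_k$. Then $f(x_1,\ldots,x_n)=0$.

A random matrix with at most $e^{CN_k}$ values is at distance less than $\eps/2$ from $x_1$ with probability at most $e^{(C-k)N_k}$. So $y_i:=x_i-E_{\cP}(x_i)$ satisfies $\|y_i\|_\tau\ge\eps/2$. Substitute $x_i=y_i+E_{\cP}(x_i)$ in $f$ and expand. By Theorem~\ref{thm:main}, the term $y_1\cdots y_n$ is orthogonal to all the others, so it is zero.

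On the other hand, let $z_1,\ldots,z_n$ be independent, identically distributed, bounded self-adjoint matrices. The map $\Phi(b)=\E(z_1bz_1)$ is self-adjoint for the inner product $\tr(a^*b)$. Since $n$ is even, the spectral theorem and Jensen's inequality give
\[\E\|z_1\cdots z_n\|_2^2=\tr\big(\Phi^n(1)\big)\ge\tr\big(\Phi(1)\big)^n=\big(\E\|z_1\|_2^2\big)^n.\]
By Lemma~\ref{lem:expectation}, using the same self-adjoint decomposition for each $i$, the tuple $(y_i)$ is a limit of uniformly bounded tuples of this kind. Hence $\|y_1\cdots y_n\|_\tau\ge(\eps/2)^n$, a contradiction.
\end{proof}

The real diagonal contractions show that the order $N$ is again optimal.

\end{document}
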